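\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\by}{\mathbf{y}}

\title[Unirationality from pairs of points]{Unirationality from pairs of points on del Pezzo varieties of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a del Pezzo surface of degree $2$ over a field of characteristic other than $2$ is either unirational or has at most four rational points. We show that a diagonal such surface is unirational if and only if it has a rational point. In characteristic $0$, we prove that a smooth quartic double space of dimension at least $3$ with two rational points is unirational. Our results treat points excluded by the criteria of Salgado--Testa--V\'arilly-Alvarado, Gao and Shramov.
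\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A classical theorem of Segre, extended to arbitrary fields by Koll\'ar \cite{Kol02}, says that a smooth cubic surface with a rational point is unirational. Over an infinite field, a single rational point thus forces the rational points to be Zariski dense. The same holds for all del Pezzo surfaces of degree at least $3$.

Degree $2$ is more delicate. Let $k$ be a field of characteristic other than $2$. A del Pezzo surface of degree $2$ over $k$ is a double cover
\[
X\colon\ w^2=F(x,y,z)
\]
of the plane, branched over a smooth quartic curve $B=\{F=0\}$. Manin \cite[Thm.~29.4]{Man86} showed that $X$ is unirational if it has a sufficiently general rational point. This leaves the following question.

\begin{prob}[Unirationality in degree $2$]
Is every del Pezzo surface of degree $2$ with a rational point unirational? Failing that, how many rational points suffice?
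\end{prob}

By work of Salgado, Testa and V\'arilly-Alvarado \cite{STVA14}, Gao \cite{Gao26} and Shramov \cite{Shr26}, a rational point gives unirationality unless it lies on $B$ and is either a hyperflex or fixed by an involution of $B$. These exceptions can be numerous, and they occur on the most familiar surfaces. For example, the complex Klein quartic has $84$ points fixed by involutions, and the evident rational points of $w^2=a(x^4-y^4)+cz^4$ are hyperflexes.

Each of these criteria starts from one point. We give two constructions of rational curves which start from a \emph{pair} of points, both of which may be exceptional. They show that five rational points always suffice, and they solve the problem completely for diagonal surfaces.

\subsection{Results}

\subsubsection{Pairs of points}
We call two distinct points of $B$ a \emph{symmetric pair} if some involution of $B_{\kbar}$ fixes both of them.

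\begin{thm}\label{thm:pairs}
Let $X/k$ be a del Pezzo surface of degree $2$ with branch curve $B$, and let $P,Q\in B(k)$ be distinct. Then $X$ is unirational in each of the following cases:
\begin{enumerate}
\item The pair $\{P,Q\}$ is not symmetric.
\item Both $P$ and $Q$ are hyperflexes.
\end{enumerate}
\end{thm}

\subsubsection{Point counts}
Theorem~\ref{thm:pairs} leaves little room for the rational points of a surface which is not unirational.

\begin{thm}\label{thm:counts}
Let $X/k$ be a del Pezzo surface of degree $2$ which is not unirational. Then
\[
\#X(k)\in\{0,1,2,4\}.
\]
If $\#X(k)\geq 2$, then all points of $X(k)$ lie on $B$ and are fixed by one involution of $B$ defined over $k$, and at most one of them is a hyperflex.
\end{thm}

In particular, over an infinite field, five rational points imply Zariski density. Two suffice when $B$ has no involution over $k$.

\subsubsection{Higher dimensions}
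A \emph{quartic double space} is a double cover of $\PP^n$ branched over a smooth quartic hypersurface. For $n\geq 3$, we are able to dispose of the symmetric pairs as well.

\begin{thm}\label{thm:higher}
Let $X$ be a quartic double space of dimension $n\geq 3$ over a field $k$ of characteristic $0$. If $\#X(k)\geq 2$, then $X$ is unirational.
\end{thm}

\subsubsection{Diagonal varieties}
The diagonal surfaces, whose arithmetic was studied by Kresch and Tschinkel \cite{KT04}, are the standard testing ground in degree $2$. For them we obtain the exact analogue of Segre's theorem.

\begin{thm}\label{thm:diagonal}
Let $a_0,\dots,a_n\in k^\times$, where either $n=2$, or $n\geq 3$ and $k$ has characteristic $0$. Then
\[
w^2=a_0x_0^4+\dots+a_nx_n^4
\]
is unirational if and only if it has a rational point.
\end{thm}

\begin{rem}
We do not settle the first question of the problem for all surfaces. The cases of one, two and four points allowed by Theorem~\ref{thm:counts} remain open, as does characteristic $2$. We know of no surface which has a rational point and is not unirational.
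\end{rem}

\subsection{Related literature}

We summarise earlier work and the ideas that we take from it.

\textbf{Points off the branch curve:} Salgado, Testa and V\'arilly-Alvarado \cite[Cor.~3.3]{STVA14} proved unirationality from a point which is off the ramification curve and does not lie on four exceptional curves. Gao \cite{Gao26} removed the second condition.

\textbf{Points on the branch curve:} The closest work to ours is that of Shramov \cite{Shr26}. He pulls back the pencil of conics with fourfold contact with $B$ at one point, and applies the group law to a rational bisection of the resulting genus one fibration. In Proposition~\ref{prop:transverse} we adapt this idea to the conics tangent to $B$ at two points. We use the group law in the form of Fermat's method for making a quartic polynomial a square \cite[Ch.~XXII]{Dic20}.

\textbf{Finite fields:} All del Pezzo surfaces of degree $2$ over finite fields are unirational, by \cite{STVA14} and work of Festi and van Luijk \cite{FvL16}.

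\textbf{Degree one:} Koll\'ar and Mella \cite{KM17} proved unirationality of conic bundles of degree $1$. Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP26} gave unirational examples of Picard rank $1$ by mapping a genus one fibration onto its Jacobian, following Dolgachev and Gross \cite{DG94}. The formulae of Proposition~\ref{prop:hyperflexes} come from a map of this kind.

\textbf{Higher dimensions:} Deducing unirationality of a variety from that of the generic fibre of a fibration into del Pezzo surfaces is a standard device; see e.g.\ \cite{Mas26}. We use it in Lemma~\ref{lem:sections}.

\subsection{Outline}

Section~\ref{sec:background} recalls the known criteria and describes involutions of plane quartics. Section~\ref{sec:curves} contains the two constructions and the proof of Theorem~\ref{thm:pairs}. We deduce Theorem~\ref{thm:counts} in Section~\ref{sec:counts}, Theorem~\ref{thm:higher} in Section~\ref{sec:higher} and Theorem~\ref{thm:diagonal} in Section~\ref{sec:diagonal}. Appendix~\ref{sec:questions} records the cases left open.

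\subsection{Notation and conventions}

\subsubsection*{Algebra}
Throughout, $k$ is a field of characteristic other than $2$, with algebraic closure $\kbar$. For a field $K$, we write $K^2$ for its set of squares, including $0$. The coefficient of $x^iy^jz^l$ in a ternary quartic form $F$ is denoted by $f_{ijl}$.

\subsubsection*{Geometry}
A variety over $k$ is \emph{unirational} if it is dominated over $k$ by a projective space. We write a quartic double space as $X=\{w^2=F\}\subset\PP(1,\dots,1,2)$ and identify its ramification divisor with $B=\{F=0\}$, so that $B(k)\subseteq X(k)$. We denote by $T_P$ the tangent hyperplane to $B$ at $P$. A \emph{rational curve} on $X$ is a non-constant $k$-morphism $\PP^1\to X$, or equivalently a non-constant point of $X(k(t))$.

\section{Del Pezzo surfaces of degree 2}\label{sec:background}

Until Section~\ref{sec:higher}, we let $X/k$ be a del Pezzo surface of degree $2$ with branch curve $B$.

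\subsection{Known criteria}

\begin{defn}
A point $P\in B(\kbar)$ is \emph{ordinary} if $T_P$ meets $B$ at $P$ with multiplicity $2$. It is a \emph{hyperflex} if this multiplicity is $4$.
\end{defn}

We shall use the following three results.

\begin{thm}\cite[Thm.~3.2]{STVA14}\label{thm:STVA}
If there is a rational curve on $X$, then $X$ is unirational.
\end{thm}

\begin{thm}\cite[Cor.~2]{Gao26}\label{thm:Gao}
If $X(k)\neq B(k)$, then $X$ is unirational.
\end{thm}

\begin{thm}\cite[Thm.~1.3]{Shr26}\label{thm:Shramov}
If some $P\in B(k)$ is neither a hyperflex nor fixed by an involution of $B_{\kbar}$, then $X$ is unirational.
\end{thm}

\subsection{Involutions of plane quartics}

In this subsection we work over $\kbar$. The first lemma is classical.

\begin{lem}\label{lem:involution}
Let $\sigma$ be an involution of $B$. In suitable coordinates, $\sigma$ is induced by $(x,y,z)\mapsto(x,-y,z)$ and
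\[
F=cy^4+q(x,z)y^2+g(x,z),
\]
with $c\neq 0$ and $g$ squarefree. The fixed points of $\sigma$ on $B$ are the four points where the line $y=0$ meets $B$, and these intersections are transverse. Each fixed point is ordinary or a hyperflex, and its tangent line passes through $(0:1:0)$.
\end{lem}

\begin{proof}
Since $B$ is canonically embedded, $\sigma$ extends to an involution of $\PP^2$, which we diagonalise. Then $F$ is even or odd in $y$. It is not divisible by $y$, so it is even. If $c=0$, then $(0:1:0)$ is a singular point of $B$. Hence $c\neq0$, and the isolated fixed point $(0:1:0)$ is not on $B$.

The derivative $\partial F/\partial y$ vanishes along $y=0$. Thus a repeated root of $g$ would give a singular point, and the tangent line at a fixed point $(x_0:0:z_0)$ passes through $(0:1:0)$. On this line, $F$ restricts to $cy^4+q(x_0,z_0)y^2$, which vanishes to order $2$ or $4$ at $y=0$.
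\end{proof}

\begin{defn}
We call the line $y=0$ the \emph{axis} of $\sigma$ and the point $(0:1:0)$ its \emph{centre}. We call the linear map $(x,y,z)\mapsto(x,-y,z)$ its \emph{standard lift}.
\end{defn}

An involution is determined by its axis and centre, and its standard lift preserves $F$. At an ordinary point, we can say in advance which involution might occur.

\begin{lem}\label{lem:unique}
Let $P=(1:0:0)$, and suppose that
\[
f_{400}=f_{310}=f_{211}=f_{130}=0,\qquad f_{220}\neq 0.
\]
If an involution of $B$ fixes $P$, then its standard lift is $(x,y,z)\mapsto(x,-y,z)$, and so $F$ is even in $y$. In particular, an ordinary point of a smooth plane quartic is fixed by at most one involution.
\end{lem}

\begin{proof}
We have $T_P=\{z=0\}$. Let $\tau$ be the standard lift of an involution fixing $P$. By Lemma~\ref{lem:involution}, the point $P$ lies on the axis and $T_P$ contains the centre. Hence
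\[
\tau(x,y,z)=(x+ry+sz,\ -y+tz,\ z)
\]
for some $r,s,t\in\kbar$. We compare coefficients in $F\circ\tau=F$. The coefficient of $xy^3$ gives $2rf_{220}=0$, so $r=0$. The coefficient of $x^2yz$ then gives $-2tf_{220}=0$, so $t=0$. Finally, $\tau^2=1$ gives $s=0$.

Now let $\sigma$ be an involution fixing an ordinary point $P$ of any smooth plane quartic. Choose coordinates as in Lemma~\ref{lem:involution}, and change $x,z$ linearly so that $P=(1:0:0)$. The four coefficients above vanish because $P\in B$ and $F$ is even in $y$, while $f_{220}\neq0$ because $P$ is ordinary. Thus $\sigma$ is the only involution fixing $P$.
\end{proof}

\section{Rational curves from pairs of points}\label{sec:curves}

In this section we fix distinct points $P,Q\in B(k)$ and denote by $\ell$ the line joining them.

\subsection{Tangent pairs}

\begin{prop}\label{prop:tangent}
If $\ell$ is tangent to $B$ at $P$ or at $Q$, then $X$ is unirational.
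\end{prop}

\begin{proof}
Say $\ell=T_P$. Then $\ell$ cuts out the divisor $2P+Q+R$ on $B$ for some $R\in B(k)$. Thus $F|_\ell=c\,l_P^2\,l_Q\,l_R$, where $c\in k^\times$ and $l_P,l_Q,l_R$ are linear forms on $\ell$ over $k$ vanishing at the indicated points.

If $R\neq Q$, then $l_Q,l_R$ are coordinates on $\ell$. At the point $(l_Q,l_R)=(ct^2,1)$, the form $F$ takes the value $(ct\,l_P)^2$. This gives a rational curve on $X$, and Theorem~\ref{thm:STVA} applies.

If $R=Q$, then $P$ is ordinary. An involution fixing $P$ would preserve $\ell$ and hence fix $Q$. Its axis would then be the tangent line $\ell$, contrary to Lemma~\ref{lem:involution}. So Theorem~\ref{thm:Shramov} applies.
\end{proof}

\subsection{Transverse pairs}

\begin{notn}\label{notn:coords}
Suppose that $\ell$ is transverse to $B$ at $P$ and at $Q$. The lines $T_P$, $T_Q$ and $\ell$ are then not concurrent, so we may choose coordinates over $k$ with
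\[
P=(1:0:0),\quad Q=(0:0:1),\quad T_P=\{z=0\},\quad T_Q=\{x=0\},\quad \ell=\{y=0\}.
\]
In these coordinates $f_{400}=f_{310}=f_{013}=f_{004}=0$, and smoothness gives $f_{301}f_{103}\neq0$.
\end{notn}

\begin{rem}\label{rem:even}
By Lemma~\ref{lem:involution}, a symmetric pair is transverse, and the involution fixing it has axis $\ell$ and centre $T_P\cap T_Q$. Hence $\{P,Q\}$ is symmetric if and only if $F$ is even in $y$ in the coordinates of Notation~\ref{notn:coords}. In that case the involution is defined over $k$.
\end{rem}

We need Fermat's method together with a substitute for the case in which it fails.

\begin{lem}\label{lem:Fermat}
Let $K$ be a field of characteristic other than $2$, and let
\[
\Phi=au^4+bu^3+cu^2+du+e\in K[u]
\]
with $a\neq0$. Set
\[
r_1=8a^2d-4abc+b^3,\qquad r_0=64a^3e-(4ac-b^2)^2.
\]
\begin{enumerate}
\item If $r_1\neq0$, then $\Phi(-r_0/(8ar_1))\in aK^2$.
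\item If $r_1=0$, then $\Phi(-b/(2a))=e$.
\end{enumerate}
\end{lem}

\begin{proof}
We have the identity
\[
64a^3\Phi(u)=(8a^2u^2+4abu+4ac-b^2)^2+8ar_1u+r_0,
\]
which gives (1). If $r_1=0$, then the right-hand side takes the same value at $u=-b/(2a)$ as at $u=0$, which gives (2).
\end{proof}

\begin{prop}\label{prop:transverse}
Suppose that $\ell$ is transverse to $B$ at $P$ and $Q$, and that $\{P,Q\}$ is not symmetric. Then there is a rational curve on $X$.
\end{prop}

\begin{proof}
We use Notation~\ref{notn:coords} and set $K=k(\mu)$. The conic $xz=\mu y^2$ is tangent to $B$ at $P$ and $Q$, and is parametrised by $(u^2:u:\mu)$. We have $F(u^2,u,\mu)=u^2\Phi(u)$, where
\[
\Phi(u)=\alpha u^4+\beta u^3+\gamma u^2+\mu\delta u+\mu^2\epsilon
\]
and
\begin{gather*}
\alpha=f_{301}\mu+f_{220},\qquad \beta=f_{211}\mu+f_{130},\qquad \gamma=f_{202}\mu^2+f_{121}\mu+f_{040},\\
\delta=f_{112}\mu+f_{031},\qquad \epsilon=f_{103}\mu+f_{022}.
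\end{gather*}
The polynomials $\alpha$ and $\epsilon$ have degree exactly $1$. Exchanging $P$ and $Q$, that is, $x$ and $z$, exchanges $\alpha$ with $\epsilon$ and $\beta$ with $\delta$, and fixes $\gamma$. By Remark~\ref{rem:even}, we have $(\beta,\delta)\neq(0,0)$.

Suppose that there is no rational curve on $X$. We claim that
\begin{equation}\label{eq:claim}
\Phi(u)\notin\alpha K^2\cup\epsilon K^2\quad\text{for all }u\in K^\times.
\end{equation}
Otherwise, $F(u^2,u,\mu)$ is a square in $K(\sqrt\alpha)$ or in $K(\sqrt\epsilon)$. Both are rational function fields in one variable over $k$, because $\alpha$ and $\epsilon$ have degree $1$. The resulting point of $X$ is non-constant, since $xz/y^2$ takes the value $\mu$ on it. This is a rational curve, so \eqref{eq:claim} holds.

We now apply Lemma~\ref{lem:Fermat} to $\Phi$. Suppose that $r_1=0$. Then $\Phi(-\beta/(2\alpha))=\mu^2\epsilon$, so $\beta=0$ by \eqref{eq:claim}. It follows that $0=r_1=8\alpha^2\mu\delta$, so $\delta=0$ as well, which we have excluded. Hence $r_1\neq0$. By Lemma~\ref{lem:Fermat}(1) and \eqref{eq:claim}, we must have $r_0=0$. The same argument applies with $P$ and $Q$ exchanged, and we obtain
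\begin{equation}\label{eq:two}
(4\alpha\gamma-\beta^2)^2=64\mu^2\alpha^3\epsilon,\qquad (4\epsilon\gamma-\delta^2)^2=64\mu^2\epsilon^3\alpha.
\end{equation}

In particular $\alpha\epsilon$ is a square in $K$, so $\epsilon$ is a constant multiple of $\alpha$. The first equation in \eqref{eq:two} now shows that $\alpha^2$ divides $4\alpha\gamma-\beta^2$ in $k[\mu]$. Thus $\alpha$ divides $\beta$, and therefore also $\gamma$. The second equation shows that $\alpha$ divides $\delta$.

Let $\mu_0\in k$ be the root of $\alpha$. We have shown that $F(u^2,u,\mu_0)$ vanishes identically in $u$. Then $B$ contains a conic or a line, which is impossible for a smooth quartic.
\end{proof}

\subsection{Symmetric pairs of hyperflexes}

For a symmetric pair, $\Phi$ is even and the preceding argument yields nothing. When both points are hyperflexes, we use a different construction.

\begin{prop}\label{prop:hyperflexes}
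If $\{P,Q\}$ is a symmetric pair of hyperflexes, then there is a rational curve on $X$.
\end{prop}

\begin{proof}
In the coordinates of Notation~\ref{notn:coords}, the form $F$ is even in $y$. The hyperflex conditions give $f_{220}=f_{022}=0$, and $f_{040}\neq0$ by Lemma~\ref{lem:involution}. After rescaling $z$, we may assume that $f_{301}=1$. On the chart $z=1$, the surface $X$ is then
\begin{equation}\label{eq:weier}
w^2=x^3+ax^2+(b+qy^2)x+cy^4,
\end{equation}
with $a,b,q\in k$ and $c\in k^\times$. Define constants
\[
u=\frac{c+q}{2c},\qquad h=cu^2-a,\qquad N=\frac{h^2-4b}{c},
\]
and elements of $k(t)$
\[
y=\frac14\Big(t-\frac Nt\Big),\qquad v=\frac12\Big(t+\frac Nt\Big),\qquad m=\frac{2y^2+uh}{v},\qquad e=\frac{cuv-mh}{2}.
\]
Since $v^2=4y^2+N$, we have
\begin{equation}\label{eq:norm}
h^2-cv^2=4(b-cy^2).
\end{equation}
We claim that, in $k(t)[T]$,
\begin{equation}\label{eq:factor}
T^3+aT^2+(b+qy^2)T+cy^4-(mT+e)^2=(T-m^2+cu^2)(T^2-hT+b-cy^2).
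\end{equation}
We check each coefficient in turn.
\begin{itemize}
\item[$T^2$:] We have $a-m^2=-h-m^2+cu^2$ by the definition of $h$.
\item[$T^1$:] We have $2me=cu(2y^2+uh)-m^2h$ and $q-2cu=-c$. Hence
\[
b+qy^2-2me=b-cy^2+h(m^2-cu^2).
\]
\item[$T^0$:] Using $2y^2=mv-uh$, we find
\[
4(cy^4-e^2)=c(mv-uh)^2-(cuv-mh)^2=-(h^2-cv^2)(m^2-cu^2),
\]
and we conclude by \eqref{eq:norm}.
\end{itemize}
By \eqref{eq:factor}, the elements $x=m^2-cu^2$ and $w=mx+e$ satisfy \eqref{eq:weier}. As $y$ is non-constant, they define a rational curve on $X$.
\end{proof}

\begin{rem}
These formulae have a geometric origin. The elliptic curve \eqref{eq:weier} over $k(y)$ acquires the point $(0,\sqrt c\,y^2)$ over $k(\sqrt c)$. The line $w=\sqrt c\,(y^2+ux)$ through it meets the curve in two further points $R_1$ and $R_2$. When
\[
cv^2=(cu^2-a)^2-4b+4(2cu-q)y^2,
\]
their $x$-coordinates differ by $\sqrt c\,v$, and $R_1-R_2$ is defined without $\sqrt c$. This equation defines a $2$-covering of the elliptic curve. It is also a conic bundle over the $u$-line, and the fibre splits when $2cu-q=c$.
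\end{rem}

\subsection{Proof of Theorem~\ref{thm:pairs}}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
By Proposition~\ref{prop:tangent}, we may assume that $\ell$ is transverse to $B$ at $P$ and $Q$. If the pair is not symmetric, then Proposition~\ref{prop:transverse} gives a rational curve on $X$. If it is symmetric, then we are in case (2), and Proposition~\ref{prop:hyperflexes} gives one. We conclude by Theorem~\ref{thm:STVA}.
\end{proof}

\section{Point counts}\label{sec:counts}

We now combine Theorem~\ref{thm:pairs} with the uniqueness of the involution at an ordinary point.

\begin{proof}[Proof of Theorem~\ref{thm:counts}]
By Theorem~\ref{thm:Gao}, we have $X(k)=B(k)$. Suppose that this set has at least two elements. By Theorem~\ref{thm:pairs}, any two of them form a symmetric pair, and at most one is a hyperflex.

Choose $P\in B(k)$ which is not a hyperflex. It belongs to a symmetric pair, so it is fixed by an involution $\sigma$, and $\sigma$ is defined over $k$ by Remark~\ref{rem:even}. By Lemma~\ref{lem:involution}, the point $P$ is ordinary. By Lemma~\ref{lem:unique}, no other involution fixes it. For any other $Q\in B(k)$, the pair $\{P,Q\}$ is symmetric, so $\sigma$ fixes $Q$.

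Thus $B(k)$ lies on the axis of $\sigma$, which is a $k$-line meeting $B$ in four distinct geometric points. If three of these are rational, then so is the fourth. Hence $\#X(k)\in\{2,4\}$.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

In this section $k$ has characteristic $0$, and $X=\{w^2=F\}$ is a quartic double space of dimension $n\geq3$ with branch hypersurface $B$.

\subsection{Plane sections}

For a plane $\Pi\subset\PP^n$, we write $X_\Pi$ for its preimage in $X$. We call $\Pi$ \emph{good} if $B\cap\Pi$ is a smooth curve, in which case $X_\Pi$ is a del Pezzo surface of degree $2$.

\begin{rem}\label{rem:Bertini}
A general plane through a given point of $B$ is good, and so is a general plane containing a given line $\ell\not\subset B$. Indeed, Bertini's theorem gives smoothness away from the finitely many base points on $B$. At a base point $R$, the section is smooth as long as the plane is not contained in $T_R$.
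\end{rem}

\begin{lem}\label{lem:sections}
If $X(k)\neq B(k)$, then $X$ is unirational. In particular, $X$ is unirational if $X_\Pi$ is unirational for some good $k$-plane $\Pi$.
\end{lem}

\begin{proof}
Take $R\in X(k)\setminus B(k)$ and a $k$-line $\lambda$ through its image in $\PP^n$. Projection from $\lambda$ identifies $k(X)$ with the function field of $X_\Pi$, where $\Pi$ is the generic plane containing $\lambda$, defined over $K=k(\PP^{n-2})$. This plane is good by Remark~\ref{rem:Bertini}, and $R$ is a $K$-point of $X_\Pi$ off the ramification curve. By Theorem~\ref{thm:Gao}, the surface $X_\Pi$ is unirational over $K$. As $K/k$ is purely transcendental, $X$ is unirational over $k$.

For the second assertion, note that a unirational surface over the infinite field $k$ has dense rational points.
\end{proof}

\begin{lem}\label{lem:line}
If $B$ contains a $k$-line, then $X$ is unirational.
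\end{lem}

\begin{proof}
Choose coordinates $x,y_1,\dots,y_{n-1},z$ in which the line is $y_1=\dots=y_{n-1}=0$. Then
\[
F\equiv\sum_i y_iC_i(x,z)\pmod{(y_1,\dots,y_{n-1})^2}
\]
for some binary cubics $C_i$. These have no common zero, since $B$ is smooth. So two of them have a non-constant ratio, and at a general $k$-point of the line some linear combination of these two has a simple zero. After linear changes of the $y_i$ and of $x,z$, we may assume that $C_1\equiv x^2z\pmod{z^2}$.

On the plane $y_2=\dots=y_{n-1}=0$, the form $F$ now has degree $2$ in $x$, with leading coefficient $y_1(z+ay_1)$ for some $a\in k$. Setting $y_1=1$ and $z=1-a$ turns $F$ into $(x+b)^2+c$, with $b,c\in k$. At $x+b=(t-c/t)/2$ this equals $((t+c/t)/2)^2$, which is a non-zero square for general $t\in k$. Lemma~\ref{lem:sections} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:higher}}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
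Suppose that $X$ is not unirational and has two distinct rational points $P$ and $Q$. By Lemma~\ref{lem:sections}, they lie on $B$, and $X_\Pi$ is not unirational for any good $k$-plane $\Pi$. By Lemma~\ref{lem:line}, the line $\ell$ joining them is not contained in $B$.

We first consider planes containing $\ell$. By Theorem~\ref{thm:pairs}(1), the pair $\{P,Q\}$ is symmetric on $B\cap\Pi$ for every good $k$-plane $\Pi\supset\ell$. In particular, $\ell$ is transverse to $B$ at $P$ and $Q$. Choose coordinates $(x:\by:z)$, where $\by=(y_1,\dots,y_{n-1})$, such that
\[
P=(1:\mathbf0:0),\quad Q=(0:\mathbf0:1),\quad T_P=\{z=0\},\quad T_Q=\{x=0\}.
\]
By Remarks~\ref{rem:even} and \ref{rem:Bertini}, the form $F(x,y\mathbf v,z)$ is even in $y$ for general $\mathbf v\in k^{n-1}$. Hence $F$ is even in $\by$, and we may write
\begin{equation}\label{eq:even}
F=G(x,z)+x^2Q_0(\by)+xzQ_1(\by)+z^2Q_2(\by)+H(\by),
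\end{equation}
with the $Q_i$ quadratic and $G,H$ quartic.

If $Q_0=Q_2=0$, then $P$ and $Q$ are hyperflexes of all these sections, contrary to Theorem~\ref{thm:pairs}(2). Exchanging $P$ and $Q$ if necessary, we may thus assume that $Q_0\neq0$.

We next consider planes through $P$ alone. Let $V$ be the variety of pairs of vectors $(\mathbf v,\mathbf v')$ satisfying
\[
Q_0(\mathbf v)\neq0,\qquad (dQ_0)_{\mathbf v}(\mathbf v')=0.
\]
It is a vector bundle over an open subset of affine space, so it is irreducible and $V(k)$ is dense. To such a pair we associate the plane
\[
\Pi=\{(x:y\mathbf v+z\mathbf v':z)\}.
\]
A general plane through $P$ has this form. Indeed, it meets $T_P$ in a line through $P$, which determines $\mathbf v$ up to scaling, and we may modify $\mathbf v'$ by a multiple of $\mathbf v$ to satisfy the second condition. By Remark~\ref{rem:Bertini}, the plane $\Pi$ is good for a general point of $V(k)$.

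By \eqref{eq:even}, the ternary quartic $F(x,y\mathbf v+z\mathbf v',z)$ has coefficients
\begin{gather*}
f_{400}=f_{310}=f_{130}=0,\qquad f_{211}=(dQ_0)_{\mathbf v}(\mathbf v')=0,\\
f_{220}=Q_0(\mathbf v)\neq0,\qquad f_{031}=(dH)_{\mathbf v}(\mathbf v').
\end{gather*}
Thus $P$ is an ordinary point of $B\cap\Pi$. By Theorem~\ref{thm:Shramov}, it is fixed by an involution, so $f_{031}=0$ by Lemma~\ref{lem:unique}. By density, $(dH)_{\mathbf v}(\mathbf v')$ vanishes on all of $V$.

It follows that $(dH)_{\mathbf v}$ is a multiple of $(dQ_0)_{\mathbf v}$ whenever $Q_0(\mathbf v)\neq0$. By Euler's formula, the factor is $2H(\mathbf v)/Q_0(\mathbf v)$. Hence $d(H/Q_0^2)=0$, and $H=cQ_0^2$ for some $c\in k$.

Since $n-1\geq2$, the form $Q_0$ has a non-trivial zero $\mathbf v$ over $\kbar$. By \eqref{eq:even}, the point $(0:\mathbf v:0)$ is then a singular point of $B$. This contradiction completes the proof.
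\end{proof}

\section{Diagonal varieties}\label{sec:diagonal}

On a diagonal variety, changes of sign turn one rational point into several.

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
A projective unirational variety has a rational point by the Lang--Nishimura lemma. Conversely, suppose that $X(k)\neq\varnothing$. By Theorem~\ref{thm:Gao} and Lemma~\ref{lem:sections}, we may assume that there is a point $P\in B(k)$. At least two coordinates of $P$ are non-zero, and changing the sign of one of them gives a second point $Q\in B(k)$. For $n\geq3$, we conclude by Theorem~\ref{thm:higher}.

Now let $n=2$, and write $P=(p_0:p_1:p_2)$. If $p_0p_1p_2\neq0$, then the four points $(\pm p_0:\pm p_1:p_2)$ of $B(k)$ are not collinear. By Lemma~\ref{lem:involution}, no involution fixes them all, so $X$ is unirational by Theorem~\ref{thm:counts}.

Otherwise, say $p_2=0$. On the line joining $P$ to $(0:0:1)$, the quartic restricts to $a_2x_2^4$, so $P$ is a hyperflex. The same holds for $Q=(-p_0:p_1:0)$, and $X$ is unirational by Theorem~\ref{thm:pairs}(2).
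\end{proof}

\appendix
\section{Open questions}\label{sec:questions}

By Theorems~\ref{thm:counts} and \ref{thm:Shramov}, the unirationality problem for surfaces in characteristic other than $2$ comes down to two questions.

\begin{ques}
Over an infinite field, can the only rational point of a del Pezzo surface of degree $2$ be a hyperflex of its branch curve?
\end{ques}

\begin{ques}
Let $X$ be a smooth surface $w^2=cy^4+q(x,z)y^2+g(x,z)$ over an infinite field, and suppose that $g$ has a rational root. Must $X$ have a rational point with $w\neq0$?
\end{ques}

By Theorem~\ref{thm:pairs}(2), the second question has a positive answer when $q$ vanishes at two rational roots of $g$.

\end{document}
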